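# Unrestricted boundary limits for genuinely nonlinear 2×2 systems and quasi-Hencky–Prandtl nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gevirtz proved that a $K$-quasi-HP function on a $C^2$ domain has nontangential limits outside a set of Hausdorff dimension at most some unspecified $\tau(K)<1$. We prove that on $C^1$ domains it has *unrestricted* limits outside a set of dimension at most
$$\min\Big\{\frac{2K}{2K+1},\ 1-\frac{c}{\log 2K}\Big\}.$$
The codimension $1/\log K$ is of the optimal order. For Hencky–Prandtl nets and constant principal strain mappings the dimension is at most $2/3$. We also obtain a bound less than $1$ for systems with non-orthogonal characteristics. These results answer two questions of Gevirtz.

## 1. Results

Throughout, $\{j,k\}=\{1,2\}$. Let $\theta_1,\theta_2$ be locally Lipschitz real functions on a domain $G\subset\mathbb C$. Put $e_k=e^{i\theta_k}$ and $D_k=e_k\cdot\nabla$. The integral curves of $e_k$ are the *$k$-characteristics*, and their subarcs are *$k$-arcs*. A *characteristic quadrilateral* is a Jordan domain with closure in $G$, bounded by two 1-arcs and two 2-arcs in alternation.

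**Definition.** Let $K,L\ge1$ and $0<\omega\le\pi/2$. The pair $\theta=(\theta_1,\theta_2)$ is a *$(K,L,\omega)$-net* if:

* **(N1)** $\omega\le\theta_2-\theta_1\le\pi-\omega$.
* **(N2)** In every characteristic quadrilateral, the increments of $\theta_k$ along the two $j$-sides, taken in corresponding directions, both vanish or have ratio in $[1/K,K]$.
* **(N3)** $|\Delta\theta_k|\le L|\Delta\theta_j|$ along every $k$-arc.

If $\omega=\pi/2$, then $\theta_2=\theta_1+\pi/2$, we take $L=1$, and the definition says exactly that $\theta_1$ is a *$K$-quasi-HP function* [G, Definition 2.1]. If also $K=1$, we have a Hencky–Prandtl net.

Nets also arise from systems $D_kR_k=0$ with $\theta_k=\theta_k(R_1,R_2)$ of class $C^1$. Let $R$ be a locally Lipschitz solution, so that $R_k$ is constant on $k$-arcs. Suppose that on a product of intervals containing the range of $R$,
$$\omega\le\theta_2-\theta_1\le\pi-\omega,\qquad 0<A\le\Big|\frac{\partial\theta_k}{\partial R_k}\Big|\le B,\qquad \Big|\frac{\partial\theta_k}{\partial R_j}\Big|\le L\Big|\frac{\partial\theta_j}{\partial R_j}\Big|. \tag{S}$$
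Then $\theta\circ R$ is a $(B/A,L,\omega)$-net. Condition (S) covers the normal systems of [G]. It also covers every bounded solution of any strictly hyperbolic, genuinely nonlinear $C^1$ system defined for $R\in\mathbb R^2$.

### Previous work

The best dimension bound I know of is [G, Main Theorem 2.2]: a $K$-quasi-HP function on a $C^2$ Jordan domain has finite nontangential limits outside a set of Hausdorff dimension at most $\tau(K)<1$. No value or rate for $\tau(K)$ is given. Section 5 of [G] constructs exceptional sets of positive dimension. Section 6 asks whether "nontangential" can be dropped, and whether the result extends to systems that are not normal.

In a related direction, Talamini [T] proved that bounded entropy solutions of genuinely nonlinear $2\times2$ conservation laws have strong traces on Lipschitz curves. Those traces are averaged limits at almost every point.

### New results

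**Theorem 1.** *Let $\theta$ be a $(K,L,\omega)$-net on a bounded $C^1$ domain $G$. There is a compact set $E\subset\partial G$ with the following properties.*

*(a) At all but countably many $p\in\partial G\setminus E$, the unrestricted limit $\lim_{G\ni z\to p}\theta(z)$ exists and is finite. If the net comes from a solution $R$ satisfying (S), the same holds for $R$.*

*(b) The upper Minkowski dimension of $E$ satisfies $\overline{\dim}_M E\le\tau(K,L,\omega)<1$.*

*(c) For $K$-quasi-HP functions, with an absolute constant $c>0$,*
$$\overline{\dim}_M E\le\min\Big\{\frac{2K}{2K+1},\ 1-\frac c{\log 2K}\Big\}.$$

The same bounds therefore hold for the Hausdorff and packing dimensions of the set where the unrestricted limit fails to exist.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For every large $K$ there is a $C^\infty$ $K$-quasi-HP function on a $C^\infty$ Jordan domain that tends to $+\infty$ at every point of a compact boundary set of Hausdorff dimension at least $1-C/\log K$.*

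Thus the optimal exponent $\tau_*(K)$ in Gevirtz's theorem satisfies
$$1-\tau_*(K)\asymp \frac1{\log 2K}.$$
I do not claim that $2/3$ is optimal for $K=1$, or that the functions in Theorem 2 solve an autonomous system.

**Remark.** Theorem 1 fails for Lipschitz domains, even with small Lipschitz constant and $K=1$. Let $F\subset\mathbb R$ be a Cantor set of positive length, and let $G$ be given near $F$ by $y>-\epsilon\operatorname{dist}(x,F)$. Choose a nonzero $\beta\in C_c^\infty(0,\epsilon)$ with $|\beta'|<1/2$. In the triangle with vertices $\pm1$ and $-i\epsilon$, set $\theta_1=\arctan\beta(t)$ on the line $y=-t+x\beta(t)$. Put a scaled copy under each bounded gap of $F$, and set $\theta_1=0$ elsewhere. The 1-characteristics are straight, so this is a smooth Hencky–Prandtl net. It has no unrestricted limit at any point of $F$.

The proofs do not rely on the results of [G]. From that paper I borrow the ideas of length monotonicity, the characteristic length bound, the countability of fans, and the use of singularity-free intervals. The integrating factor in (2.1) goes back to Lax [L], and the secant argument to Hopf [H].

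## 2. Flux and a gradient estimate

In Sections 2–4, $C$ denotes constants depending only on $L$ and $\omega$. Fix
$$\sigma=\frac{\omega}{20L},\qquad \eta=\frac{\sigma}{4L},\qquad H=\frac4\sigma,\qquad \varepsilon=\frac{\eta}{1000}.$$
Write $\nu$ for a unit normal to the curve under consideration. The exceptional set is the compact set
$$E=\Big\{p\in\partial G:\ \liminf_{z\to p}|e_k(z)\cdot\nu(p)|=0\text{ for both }k=1,2\Big\}.$$

Theorem 1 is local and invariant under similarities. We may therefore work in
$$\Omega=\{|x|<10,\ 0<d<10\},\qquad d=y-g(x),\qquad g\in C^1,\quad |g'|\le\varepsilon,$$
and consider only boundary points with $d=0$ and $|x|\le1$. We identify such points with their $x$-coordinates. *Level $t$* is the curve $d=t$. A curve *ascends* if $d$ increases along it. A *box* is an open rectangle in the coordinates $(x,d)$ with closure in $\Omega$.

Since $\Omega$ is simply connected, two standard facts hold.

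* **(T1)** No half-characteristic stays in a compact set. Hence characteristic arcs in a given compact set have bounded length.
* **(T2)** A 1-characteristic and a 2-characteristic meet at most once.

The first follows from the Poincaré–Bendixson theorem, as $e_k$ has no zeros. If the second failed, a Jordan curve made of a 1-arc and a 2-arc would trap a half-characteristic.

### The flux measures

Put $\gamma=\theta_j-\theta_k$ and $q_k=D_j\theta_k/\sin\gamma$. Since $\operatorname{div}e_k$ is the derivative of $\theta_k$ in the direction $ie_k$,
$$\operatorname{div}e_k=q_k-\cot\gamma\,D_k\theta_k\quad\text{a.e.}$$
By (N1) and (N3), $|\nabla\theta|:=|\nabla\theta_1|+|\nabla\theta_2|$ is comparable to $|q_1|+|q_2|$.

Let $c(u)$ be a $C^1$ arc transversal to $e_k$, and let $t\mapsto\Psi(u,t)$ be the integral curve of $e_k$ starting at $c(u)$. The map $\Psi$ is locally bi-Lipschitz. Put
$$w=|\det D\Psi|,\qquad m=(q_k\circ\Psi)\,w.$$
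Thus $w\,du$ is the spacing between neighbouring characteristics. Let $h$ be a primitive of $\cot\gamma\,D_k\theta_k$ along the characteristic. Liouville's formula $w_t=w\operatorname{div}e_k$ holds for a.e. $u$ and gives
$$(e^hw)_t=e^hm,\qquad w>0. \tag{2.1}$$

A $j$-arc parametrized by $u$ has speed $w/|\sin\gamma|$. So, up to a fixed sign, $m$ is the derivative of $\theta_k$ with respect to $u$ along $j$-arcs. Apply (N2) to thin quadrilaterals between the characteristics $u$ and $u'$, divide by $u'-u$, and let $u'\to u$. At any two points of a $k$-characteristic where these derivatives exist, they both vanish or have ratio in $[1/K,K]$. Hence, for a.e. $u$, the function $m(u,\cdot)$ has a.e. constant sign (possibly zero), and
$$\operatorname*{ess\,sup}_t|m|\le K\operatorname*{ess\,inf}_t|m|. \tag{2.2}$$

Define the *flux* on the transversal by
$$d\mu_k=\big(\operatorname*{ess\,inf}_t|m(u,t)|\big)\,du,$$
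where $t$ runs over the whole characteristic in $\Omega$. This measure has locally bounded density. By the chain rule it is invariant under sliding along $k$-characteristics from one transversal to another. The preceding comparison gives
$$|d\theta_k|\le K\,d\mu_k\quad\text{on every $j$-arc}. \tag{2.3}$$

A *$k$-chord* of a box $U$ is a $k$-arc with both ends on $\partial U$ and its other points in $U$. By the area formula, chords with a tangential end or an end at a corner cover a null set. We may therefore regard $\mu_k$ as a finite measure on $k$-chords. Write $\ell$ for length. For a measurable family $\mathcal F$ of $k$-chords,
$$\int_{\mathcal F}\ell\,d\mu_k\le\iint_{\mathcal F}|m|\,dt\,du=\int_{\bigcup\mathcal F}|q_k|. \tag{2.4}$$

On a chord with $m\ne0$, call the end towards which $e^hw$ increases the *sink*, and the other end the *source*. Take $u$ to be arclength on $\partial U$ at the sink, and normalize $h=0$ there. Then (2.1) gives
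$$\int_{\text{chord}}e^h|m|\,dt\le|e_k\cdot\nu|(\text{sink}). \tag{2.5}$$

### The gradient estimate

An end of a simple arc is *exposed* if some ray from it meets the arc nowhere else. For an arc in a closed box, an end on the boundary of the box is exposed.

**Lemma 3.** *If a $k$-arc, or a $k$-arc followed by a $j$-arc, has exposed ends $p,p'$, then $|\theta_1(p)-\theta_1(p')|\le6\pi$.*

*Proof.* For a simple $C^1$ arc $c:[0,T]\to\mathbb C$, the secant $c(t)-c(s)$ has a continuous argument on the triangle $0\le s\le t\le T$. On the diagonal this argument is the tangent angle. If the ends are exposed, it varies by at most $2\pi$ on each of the other two sides. So the tangent turns by at most $4\pi$.

Apply this after rounding the corner; the arc is simple by (T2). The corner and the change in $\theta_2-\theta_1$ each contribute less than $\pi$. ∎

**Proposition 4.** *For every box $U$,*
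$$\int_U|\nabla\theta|\le M\operatorname{Per}U,$$
*where $M=M(K,L,\omega)\ge1$. If $\omega=\pi/2$, then $M$ is an absolute constant.*

*Proof.* By (2.4) and (2.5), it suffices to bound $|h|$ on chords. If $\omega=\pi/2$, then $h=0$ and we are done.

In general, (N3) shows that along a $k$-characteristic $\gamma$ is a Lipschitz function of $\theta_j$. Since $dh=\cot\gamma\,d\theta_j-d\log|\sin\gamma|$,
$$|\Delta h|\le C(1+|\Delta\theta_1|)\quad\text{along $k$-arcs}. \tag{2.6}$$
It remains to bound the oscillation of $\theta_1$ on chords.

*Step 1.* Follow a chord from its sink $\xi$. Call $z$ a record point if $|z-\xi|$ is at least as large as at all earlier points. The record points have total length at least half the diameter of the chord. The arc from $\xi$ to a record point has exposed ends, so $|h|\le C$ at record points, by Lemma 3 and (2.6). Thus (2.5) yields, for every box,
$$\int\operatorname{diam}(\text{chord})\,d\mu_k\le C\operatorname{Per}U. \tag{2.7}$$

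*Step 2.* Let $\xi$ be an end of a $k$-chord, and suppose $z$ is an interior point with $|\theta_1(z)-\theta_1(\xi)|>13\pi$. Let $\alpha$ be the subarc from $z$ towards $\xi$, stopped when $|\theta_1-\theta_1(\xi)|$ first equals $13\pi$. Choose $a,b\in\alpha$ with $|a-b|=\delta:=\operatorname{diam}\alpha$.

We claim that every $j$-arc $\beta$ from a point $z'\in\alpha$ to its first exit $\xi'\in\partial U$ has diameter at least $\delta/8$. We may assume $|z'-a|\ge\delta/2$. Put $n=(b-a)/\delta$. Every $\zeta\in\alpha$ satisfies $|\zeta-b|\le\delta$, and hence
$$(\zeta-a)\cdot n\ge\frac{|\zeta-a|^2}{2\delta}.$$
In particular $(z'-a)\cdot n\ge\delta/8$. If $\operatorname{diam}\beta<\delta/8$, then $\alpha\cup\beta$ lies in the half-plane $(\zeta-a)\cdot n\ge0$. Lemma 3 then applies to both arcs $a\to z'\to\xi'$ and $\xi\to z'\to\xi'$. It gives $|\theta_1(a)-\theta_1(\xi)|\le12\pi$, contradicting $a\in\alpha$. This proves the claim.

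Choose a box $V\subset U$ containing $U\cap B(a,2\delta)$, with perimeter at most $C\delta$. The $j$-chords of $V$ through the points of $\alpha$ are distinct by (T2), and have diameter at least $\delta/8$. By (2.7), $\mu_j(\alpha)\le C$. By (2.3), $\theta_j$ varies by at most $CK$ on $\alpha$. Hence $|\theta_1(z)-\theta_1(\xi)|\le14\pi+CK$. ∎

## 3. Proof of Theorem 1(a)

Call a boundary point $p$ a *fan point* if two disjoint characteristic arcs of the same family are graphs $x=x(d)$, $0<d\le t$, tending to $p$.

There are only countably many fan points. Indeed, we may take $t$ rational. The two graphs bound a nonempty open interval of level $t$. For a fixed family and a fixed $t$, different fan points give disjoint intervals, since characteristics of one family cannot cross.

Let $p\notin E$ not be a fan point. By symmetry, assume $|e_2\cdot\nu(p)|$ is bounded below near $p$. Then $\theta_2$, and hence $\theta_1$, is bounded near $p$. The 2-characteristics near $p$ are uniformly Lipschitz graphs $x=x(d)$.

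Fix a small $t$. For $z$ near $p$, let $\pi_t(z)$ be the point where the ascending 2-arc from $z$ reaches level $t$. As $z\to p$, every subsequential limit of these arcs is a 2-characteristic graph tending to $p$. There is only one such graph. Hence
$$\pi_t(z)\to\zeta_t\quad(z\to p),$$
for some point $\zeta_t$, and $\zeta_t\to p$ as $t\to0$.

By (T2), $\pi_t$ maps any 1-arc in $B(p,s)$ injectively into a neighbourhood of $\zeta_t$ in level $t$. This neighbourhood shrinks to a point as $s\to0$. By (N3) and (2.3),
$$\operatorname{osc}_\alpha\theta_1\le LK\mu_2(\alpha)=o(1)\quad(s\to0), \tag{3.1}$$
uniformly over 1-arcs $\alpha\subset B(p,s)$.

Suppose $\theta_1$ has no limit at $p$. Its cluster set is then a nondegenerate interval. Choose cluster values $a,b$ with $0<|a-b|<\pi$, neither giving a direction tangent to the boundary at $p$. Fix $s$ small, and take $z_n\to p$ with $\theta_1(z_n)\to a$. By (3.1), the ascending 1-arcs from $z_n$ keep $\theta_1$ close to $a$ up to a fixed level. A subsequence converges to a 1-characteristic graph tending to $p$, on which $\theta_1$ is close to $a$. The same argument for $b$ gives a second, disjoint graph. So $p$ is a fan point, a contradiction.

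Thus $\theta_1$ has a limit $\theta_1(p)$. Applying (N3) between $z$ and $\pi_t(z)$ gives
$$\limsup_{z\to p}|\theta_2(z)-\theta_2(\zeta_t)|\le L|\theta_1(p)-\theta_1(\zeta_t)|.$$
The right side tends to $0$ with $t$, so $\theta_2$ has a limit too.

For a solution satisfying (S), we have $R_2(z)=R_2(\pi_t(z))\to R_2(\zeta_t)$. Then $R_1$ converges as well, because $A|\Delta R_1|\le|\Delta\theta_1|+LB|\Delta R_2|$ between any two points. ∎

## 4. The logarithmic bound and Theorem 1(b)

Write $\|a\|=\operatorname{dist}(a,\pi\mathbb Z)$. At every point, (N1) gives $\|\theta_k\|\ge\omega/2$ for some $k$. The derivative of $d$ along a $k$-arc is $\sin\theta_k-g'\cos\theta_k$, so on $k$-arcs
$$\|\theta_k\|\ge\sigma/2\quad\Longrightarrow\quad d\text{ is strictly monotone and }|x'(d)|<H. \tag{4.1}$$

For $|x_0|\le1$ and $0<\rho\le1/H$, put
$$W=W(x_0,\rho)=\{|x-x_0|\le H(\rho+d)\},\qquad \Gamma=\Gamma(x_0,\rho)=W\cap\{d=\rho\}.$$
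An ascending arc satisfying (4.1) cannot leave $W$. Let $\theta^0$ be the value of $\theta$ at the point $x=x_0$, $d=\rho$.

**Lemma 5.** *Suppose $|\theta_1-\theta_1^0|\le\eta$ and $|\theta_2-\theta_2^0|\le\eta$ on $\Gamma$. Suppose also that $\mu_k(\Gamma)\le\eta/K$ for some $k$ with $\|\theta_k^0\|\ge\omega/2$. Then $E$ contains no $x$ with $|x-x_0|<H\rho$.*

*Proof.* Say $k=2$. Choose $a_-<\theta_1^0<a_+$ with
$$\sigma\le|a_\pm-\theta_1^0|\le3\sigma,\qquad \|a_\pm\|\ge\sigma.$$
It suffices to prove that on $W\cap\{0<d\le\rho\}$,
$$a_-<\theta_1<a_+,\qquad|\theta_2-\theta_2^0|<\omega/4. \tag{4.2}$$

Suppose not, and let $z_0$ be a point of maximal $d$ where (4.2) fails. The corresponding weak inequalities hold on $W_0=W\cap\{d(z_0)\le d\le\rho\}$. By (4.1), every point of $W_0$ is joined to $\Gamma$ by an ascending 2-arc in $W_0$. So (N3) gives
$$|\theta_2-\theta_2^0|\le\eta+L(3\sigma+\eta)\le4L\sigma<\omega/4\quad\text{on }W_0.$$
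Therefore $\theta_1(z_0)\in\{a_-,a_+\}$.

These 2-arcs project any 1-arc in $W_0$ injectively into $\Gamma$. On such a 1-arc, the oscillation of $\theta_1$ is thus at most $LK\mu_2(\Gamma)\le\sigma/4$. The ascending 1-arc from $z_0$ consequently has $\|\theta_1\|\ge3\sigma/4$ while it is in $W_0$. By (4.1) it stays in $W_0$ until it reaches $\Gamma$. There $|\theta_1-\theta_1^0|\ge3\sigma/4>\eta$, a contradiction. ∎

**Proposition 6.** $\displaystyle\overline{\dim}_M(E\cap[-1,1])\le1-\frac1{CM\log2K}$.

By Proposition 4, this proves Theorem 1(b) and the second bound in Theorem 1(c).

*Proof.* Let $I\subset[-1,1]$ be an interval of length $l$, and let $3I$ be the concentric interval of length $3l$. Put $P=\lceil8K\rceil$, and let $n$ be an integer to be chosen.

By Proposition 4, the integral of $|\nabla\theta|$ over $\{x\in3I,\ 0<d<l\}$ is at most $10Ml$. So for one of the numbers $r=P^{-m}l/(2H)$, $0\le m<n$,
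$$\int_{\{x\in3I,\ r/P<d<r\}}|\nabla\theta|\le\frac{10Ml}n. \tag{4.3}$$
Choose $\rho\in(r/P,2r/P)$ such that $\theta$ is differentiable a.e. on level $\rho$ and
$$\int_{\{x\in3I,\ d=\rho\}}|\nabla\theta|\,dx\le\frac{20Ml}{n\rho}.$$

For $x_0\in I$, consider the trapezoid $W(x_0,\rho)\cap\{\rho\le d\le r\}$, which lies over $3I$. Let $V(x_0)$ be the sum of the total variations of $\theta_1$ and $\theta_2$ along its bottom and its two slanted sides. Fubini's theorem gives
$$\int_IV(x_0)\,dx_0\le CMl/n. \tag{4.4}$$

Suppose $V(x_0)\le\eta$, and let $k(x_0)$ be the least $k$ with $\|\theta_k^0\|\ge\omega/2$. By (4.1), one of the two fields $\pm e_k$ points strictly into the trapezoid along the bottom and both sides. By (T1), every $k$-characteristic entering through $\Gamma(x_0,\rho)$ therefore reaches level $r$ inside the trapezoid. It forms a chord of the box $\{x\in3I,\ \rho<d<r\}$ of length at least $r/2$.

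Let $Z_k$ be the union of the arcs $\Gamma(x_0,\rho)$ with $V(x_0)\le\eta$ and $k(x_0)=k$. By (2.4) and (4.3), $\mu_k(Z_k)\le CMl/(nr)$. Hence
$$\int_{\{V\le\eta\}}\mu_{k(x_0)}\big(\Gamma(x_0,\rho)\big)\,dx_0\le4H\rho\big(\mu_1(Z_1)+\mu_2(Z_2)\big)\le\frac{CMl}{nK}. \tag{4.5}$$

Take $n=\lceil C'M\rceil$, with $C'=C'(L,\omega)$ large. By (4.4), (4.5) and Chebyshev's inequality, Lemma 5 applies for all $x_0$ in a subset of $I$ of measure at least $l/2$.

Divide $I$ into $Q=2P^n$ equal closed intervals. Each has length less than $H\rho$. At least half of them contain such an $x_0$, and so miss $E$. Iterating, we cover $E\cap[-1,1]$ by at most $(Q/2)^m$ intervals of length $2Q^{-m}$, for every $m$. Its upper Minkowski dimension is thus at most $1-\log2/\log Q$. ∎

## 5. The bound $2K/(2K+1)$

Now let $\omega=\pi/2$ and write $\theta=\theta_1$. Constants may depend on $K$. The idea is that the upper envelope of the short characteristics must turn, and that this turning is carried by long characteristics.

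Fix a small $\rho$ and let $U=\{|x|<2,\ \rho<d<1\}$. Let $\mu=\mu_1+\mu_2$ be the measure on all chords of $U$. Since $h=0$, (2.4) and (2.5) give, for a family $\mathcal F$ of $k$-chords,
$$\int_{\mathcal F}\ell\,d\mu\le\int_{\text{sinks of }\mathcal F}|e_k\cdot\nu|\,ds. \tag{5.1}$$
Moreover, $w_t=m$, and $w$ stays positive for a time at least $\operatorname{dist}(\cdot,\partial\Omega)$ in both directions. With (2.2), this gives, near $\overline U$,
$$d\mu_k\le\frac Cd\,ds\ \text{ on transversals},\qquad|\nabla\theta|\le\frac Cd. \tag{5.2}$$

### Arches

An *arch* is a characteristic arc in $\overline U$ that meets the bottom of $U$ exactly in its two ends. Its *base* is the open part of the bottom between the ends. Its *cap* is the region bounded by the arch and the base. One arch is *under* another if its cap is contained in the other's cap. A curve *crosses* an arch if it meets it transversally at a point other than the ends of the arch.

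Arches that do not cross have nested or disjoint caps. Arches that cross belong to different families and, by (T2), have interlaced ends. The closed base of a $k$-arch contains a point where $e_k$ is tangent to the bottom, because $e_k\cdot\nu$ has weakly opposite signs at the two ends.

Orient an arch $\gamma$ from its left end to its right end, so that the cap is on its right. Let $\varphi_\gamma$ be the continuous tangent angle with initial value in $[-\varepsilon,\pi+\varepsilon]$. We need three facts.

**(A1)** If the interior angles of the cap at the two ends are $\beta,\beta'\in[0,\pi]$, then the initial and final values of $\varphi_\gamma$ are within $\varepsilon$ of $\beta$ and $-\beta'$. At a highest point of $\gamma$ (a point of maximal $d$), $|\varphi_\gamma|\le\varepsilon$.

To see this, use the secant argument of Lemma 3 in the coordinates $(x,d)$. Secants leaving the left end or arriving at a highest point have argument in $[0,\pi]$. Secants leaving a highest point or arriving at the right end have argument in $[-\pi,0]$.

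**(A2)** If $\gamma$ and $\gamma'$ cross and $\gamma$ starts to the left of $\gamma'$, then $\varphi_{\gamma'}=\varphi_\gamma+\pi/2$ at the crossing.

Indeed, the simple arc that follows $\gamma$ up to the crossing and $\gamma'$ afterwards turns left by $\pi/2$ there. By the argument for (A1), its final tangent angle equals that of $\gamma'$.

**(A3)** If $\varphi_\gamma$ drops by $\Delta$ along a subarc, then the chords that cross this subarc and have their source in the base of $\gamma$ have measure at least $\Delta/K$.

Indeed, where $\varphi_\gamma$ decreases, the orthogonal characteristics spread apart as they leave the cap. Their sources therefore lie in the base. Now apply (2.3).

### The main inequality

Let $b(\gamma)$ be the *width* of an arch, that is, the length of its projection on the $x$-axis. Then $b\le\ell$. Put $b=\infty$ for chords that are not arches. These have an end on the top or a side of $U$, so (5.2) gives
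$$\mu\{b=\infty\}\le C\log(1/\rho). \tag{5.3}$$

Put $\lambda=\eta/10$. An *end angle* of an arch is the angle in $[0,\pi/2]$ between it and the bottom at one of its ends. Let $\mathcal C$ consist of the following chords:

* those with $b=\infty$;
* arches with an end angle at least $\lambda$;
* arches that cross an arch of smaller width.

Define
$$S(r)=\int_{\mathcal C\cap\{b\le r\}}b\,d\mu,\qquad\Lambda(r)=\mu(\mathcal C\cap\{b>r\}).$$

**Lemma 7.** $S(r)\le2Kr\Lambda(r)$ *for every $r>0$.*

*Proof.* Call an arch or chord *short* if $b\le r$, and *long* otherwise. Call a short arch *outer* if it is under no other short arch.

Every short arch is under an outer one. Indeed, by (T1), a sequence of short arches with increasing caps has a subsequence converging to a characteristic arc. This arc splits at its contacts with the bottom into short arches, and one of their caps contains all the given caps. So maximal caps exist.

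Outer arches of one family have disjoint bases. Hence the outer arches fall into *chains* $\gamma_1,\dots,\gamma_n$, ordered from left to right, in which exactly the consecutive members cross. Different chains have disjoint bases. Each chain is finite: the closed bases of two crossing arches contain points of tangency of both $e_1$ and $e_2$, so by uniform continuity their total length is bounded below.

Fix a chain. Let $s$ be the contribution to $S(r)$ of the arches under its members. Let $F$ be the measure of the long chords that cross some $\gamma_m$ and have their source in its base. These chords belong to $\mathcal C$, and each has only one source. So the sum of $F$ over all chains is at most $\Lambda(r)$. It suffices to prove $s\le2KrF$.

By (5.1) and $|e_1\cdot\nu|+|e_2\cdot\nu|\le\sqrt2$,
$$s\le\sqrt{2(1+\varepsilon^2)}\;nr\le\tfrac32nr. \tag{5.4}$$
Also, a short arch crossing $\gamma_m$ is under an outer arch whose cap overlaps that of $\gamma_m$. That outer arch must be $\gamma_{m-1}$ or $\gamma_{m+1}$. Consequently:

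$(*)$ Every chord crossing $\gamma_m$ outside the closed caps of its neighbours is long.

*Case 1: $n\ge2$.* Follow the chain from left to right, changing arches at each crossing. By (A2), the tangent angle jumps up by $\pi/2$ at each of the $n-1$ crossings. By (A1), it starts at a value at least $-\varepsilon$ and ends at a value at most $\varepsilon$. So its drops along the $n$ pieces sum to at least $(n-1)\pi/2-2\varepsilon$. By $(*)$ and (A3),
$$KF\ge(n-1)\pi/2-2\varepsilon\ge\tfrac34n.$$
With (5.4), this gives $s\le2KrF$.

In the remaining cases $n=1$, and we may assume $\gamma_1$ is a 1-arch. A 2-chord that meets its cap either is an arch under $\gamma_1$, or crosses $\gamma_1$ and is long by $(*)$.

*Case 2: some 2-arch is under $\gamma_1$.* By compactness, there is a point $z$ of maximal height among all points of such 2-arches. Let $\gamma$ be the 1-arch through $z$, which is under $\gamma_1$. Let $z'$ be a highest point of $\gamma$.

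No 2-arch under $\gamma_1$ crosses $\gamma$ strictly between $z$ and $z'$. Otherwise, by (T2), its open cap would contain $z$ or $z'$, contradicting the choice of $z$.

Suppose the 2-arch through $z$ starts to the left of $\gamma$. Then the part of $\gamma$ before $z$ lies in its cap, so $z$ precedes $z'$. By (A1) and (A2), $\varphi_\gamma(z)\ge\pi/2-\varepsilon$ and $\varphi_\gamma(z')\le\varepsilon$. In the opposite case, $z'$ precedes $z$, with $\varphi_\gamma(z')\ge-\varepsilon$ and $\varphi_\gamma(z)\le-\pi/2+\varepsilon$. Either way (A3) gives $KF\ge\pi/2-2\varepsilon$, and (5.4) finishes this case.

*Case 3: no 2-arch is under $\gamma_1$.* The arches under $\gamma_1$, including $\gamma_1$ itself, then cross no short arch. Let $\alpha$ be the supremum of their end angles. If $\alpha<\lambda$, none of them is in $\mathcal C$, and $s=0$. Otherwise, (A1) and (A3) give $KF\ge\alpha-2\varepsilon\ge0.9\alpha$, while (5.1) gives $s\le1.1\alpha r$. Again $s\le2KrF$. ∎

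### Completion of the proof of Theorem 1(c)

The function
$$\Phi(r)=\int_{\mathcal C}\min(b,r)\,d\mu=S(r)+r\Lambda(r)$$
is concave, with $\Phi'=\Lambda$ a.e. Lemma 7 says that $\Phi\le(2K+1)r\Phi'$. Hence $r^{-1/(2K+1)}\Phi(r)$ is nondecreasing. By (5.1) and (5.3), $\Phi(1)\le C\log(1/\rho)$. Therefore
$$\Lambda(r)\le\frac{\Phi(r)}r\le Cr^{-2K/(2K+1)}\log(1/\rho),\qquad0<r\le1. \tag{5.5}$$

It remains to relate $\Lambda$ to $E$. Along a level, orthogonality gives $|d\theta/ds|\le\sum_k|q_k||e_k\cdot\nu|$ at points of differentiability. By (2.2) and Fubini's theorem, for a.e. $\rho$ we thus have
$$|d\theta|\le K(d\mu_1+d\mu_2) \tag{5.6}$$
on the part of level $\rho$ transversal to both families. Fix such a $\rho$.

Let $x_0\in E\cap[-1,1]$. Let $\Gamma^k$ be the part of $\Gamma=\Gamma(x_0,\rho)$ where the $k$-characteristics make an angle at least $\lambda$ with $\Gamma$. We claim that
$$\mu_1(\Gamma^1)+\mu_2(\Gamma^2)\ge\lambda/K. \tag{5.7}$$
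If $\operatorname{osc}_\Gamma\theta\le\eta$, choose $k$ with $\|\theta_k^0\|\ge\pi/4$. Then $\Gamma^k=\Gamma$, and $\mu_k(\Gamma)>\eta/K$ by Lemma 5. Otherwise $\theta(\Gamma)$ contains an interval of length $10\lambda$. A subset of this interval of measure at least $6\lambda$ lies at distance at least $2\lambda$ from $\frac\pi2\mathbb Z$. These values are taken only on $\Gamma^1\cap\Gamma^2$, so (5.6) gives (5.7).

A $k$-chord ending on $\Gamma^k$ belongs to $\mathcal C$. It also has $b>c_1\rho$ for some $c_1=c_1(K)\in(0,1)$. Indeed, if it is an arch, its closed base contains a point of tangency, so $\lambda-2\varepsilon\le Cb/\rho$ by (5.2).

Suppose $E\cap[-1,1]$ contains $N$ points at mutual distances greater than $4H\rho$. Their arcs $\Gamma$ are disjoint, and each chord has two ends. By (5.7) and (5.5),
$$N\le\frac{2K}\lambda\Lambda(c_1\rho)\le C\rho^{-2K/(2K+1)}\log(1/\rho).$$
This holds for a.e. small $\rho$, which completes the proof of Theorem 1. ∎

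## 6. Proof of Theorem 2

The notation of this section is independent of the preceding ones. We build a Cantor construction with $N$ children of relative size $c_0/N$, at the cost $K=O(N^4)$.

Write $w=u+iv$. A *chart with angle $\vartheta$* is a smooth map $z(u,v)$ with
$$z_u=Xe^{i\vartheta},\qquad z_v=iYe^{i\vartheta},\qquad X,Y>0.$$
If $z$ is injective, its coordinate lines are the characteristics of $\vartheta\circ z^{-1}$. The integrability condition is
$$X_v=-\vartheta_uY,\qquad Y_u=\vartheta_vX. \tag{6.1}$$
On a rectangle, given smooth $\vartheta$ and smooth data for $X$ on the bottom edge and $Y$ on the left edge, Picard iteration gives a unique smooth solution. Its value at a point depends only on $\vartheta$ and the data below and to the left of that point.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Fix a large integer $M$, and put
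$$\alpha=\frac{8\pi}M,\qquad T(a,b)=\sum_{m=0}^{M-1}\chi(a-m)\chi(b-m).$$
Then $0\le T_a\le\max\chi'$. Also, $T$ vanishes for $a\le0$ and is independent of $a$ for $a\ge M$. The same statements hold for $b$.

### Step 1. Swirls

A *swirl of order $m\le M$* is a diffeomorphism $\Sigma$ of the plane with two properties:

* $\Sigma$ is a chart with angle $\alpha T(a(u),b(v))$, where $a,b\in C_c^\infty(\mathbb R)$ take values in $[0,m]$ and equal $m$ near $0$.
* $\Sigma(w)=w$ whenever $u$ or $v$ is sufficiently negative.

Let $I,J$ be compact intervals containing the supports of $a,b$ in their interiors. The angle vanishes on coordinate lines that miss $I\times J$. So $\operatorname{Re}\Sigma=u$ for $u\notin I$, and $\operatorname{Im}\Sigma=v$ for $v\notin J$. In particular, $\Sigma$ preserves the strips $I\times\mathbb R$ and $\mathbb R\times J$. This gives the following rule, also valid for swirls conjugated by translations and dilations.

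**Composition rule.** Let $z$ be a chart that is a rigid motion on $I\times J$. Suppose its angle is independent of $u$ for $u\in I$, and independent of $v$ for $v\in J$. Then $z\circ\Sigma$ is a chart whose angle is the sum of the two angles.

This is clear on $I\times J$. Elsewhere $D\Sigma$ is a positive diagonal matrix, and the angle of $z$ is the same at $w$ and at $\Sigma(w)$.

To construct a swirl of order 1, take $a=b=f$, a bump function supported in $(-1,1)$. Solve (6.1) with $X=1$ for $v\le-1$ and $Y=1$ for $u\le-1$. Then $D\Sigma=\mathrm{Id}+O(\alpha)$ uniformly, so $\Sigma$ is a diffeomorphism if $M$ is large.

Given a swirl of order $m<M$, its angle is constant near $0$. So we can reparametrize $u$ and $v$ separately to make it a rigid motion near $0$. Compose it with a small copy of the swirl of order 1, and undo the reparametrization. This adds a narrow bump to each of $a$ and $b$, and produces a swirl of order $m+1$.

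From now on fix a swirl $\Sigma$ of order $M$, with its functions $a,b$.

### Step 2. Cells

The tangent to the curve $u\mapsto\Sigma(u,0)$, $u\le0$, turns by $8\pi$. The curve begins with a horizontal ray, so after truncation its left end is exposed. By the secant argument of Lemma 3, it winds through at least $6\pi$ around $\Sigma(0,0)$.

Put $\zeta=\Sigma(0,v_0)$ and $z^0=e^{i\pi/4}(\Sigma-\zeta)$, with $v_0>0$ small. The curve $z^0(u,0)$, $u<0$, still winds through more than $4\pi$ around $0$. By Sard's theorem, we may choose $v_0$ so that this curve is transversal to $\mathbb R$.

Hence there is $[u_1,u_2]\subset(-\infty,0)$ such that $z^0([u_1,u_2]\times\{0\})$ has both ends in the open lower half-plane and meets $\mathbb R$ exactly twice, transversally, on opposite sides of $0$. Its part in the upper half-plane $\mathbb H$ is an arch, which cuts off a cap $D(z^0)$.

Fix a small square $\Pi$ about $(0,v_0)$, with closure in $\{u>u_2,\ v>0\}$, on which $a=b=M$. Fix a large square $Q=[-\Lambda,\Lambda]^2$ whose interior contains $\Pi$, $\operatorname{supp}a\times\operatorname{supp}b$ and $[u_1,u_2]\times\{0\}$.

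If $\Lambda$ is large enough, there are $\epsilon_0,s_0>0$ such that every $z$ with $\|z-z^0\|_{C^1(Q)}\le\epsilon_0$ has the following properties.

1. $z$ is bi-Lipschitz, with uniform constants.
2. $z([u_1,u_2]\times\{0\})$ cuts off a cap $D(z)\subset\mathbb H$, and $z(Q)$ contains the $s_0$-neighbourhood of $D(z)$.
3. $B(0,s_0)\subset z(\Pi)$ and $B(0,s_0)\cap\mathbb H\subset D(z)$.
4. $z$ maps $\{-\Lambda\}\times\operatorname{supp}b$ and $\operatorname{supp}a\times\{-\Lambda\}$ into the open lower half-plane.

Let $N$ be large, and put
$$\delta=N^{-4},\qquad\alpha'=\alpha-(N+3)\delta,\qquad\vartheta=\frac\pi4+\alpha'T(a,b)+\delta(a+b).$$
A *cell* is a chart $z$ on $Q$ with angle $\vartheta$ and $\|z-z^0\|_{C^1}\le\epsilon_0$. Cells exist: $\vartheta$ differs from the angle of $z^0$ by $O(N^{-3})$ in $C^1$, so we may solve (6.1) with the edge data of $z^0$. All constants below are independent of $N$ and of the cell.

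### Step 3. Modifying a cell so that it contains $N$ cells

Let $z$ be a cell. On $\Pi$ its angle is the constant
$$\vartheta_*=\pi/4+8\pi-(N+1)M\delta.$$
Reparametrize $u$ and $v$ separately, with uniformly bi-Lipschitz smooth maps, so that $z(w)=e^{i\vartheta_*}w$ on $\Pi$. We keep the same names for the reparametrized objects.

Put $\kappa=c_0/N$ and $x_n=ns_0/(2N)$ for $1\le n\le N$. Define $w_n$ by $e^{i\vartheta_*}(w_n+\kappa\zeta)=x_n$, and let
$$Q_n=w_n+\kappa[-\Lambda,\Lambda]^2=I_n\times J_n.$$
Fix $c_0\in(0,1/2)$ so small that these squares lie in $B(0,3s_0/4)$ and their projections on each axis are separated by gaps of order $1/N$. As $n$ increases, $I_n$ moves right and $J_n$ moves down.

Let $\Sigma_n,a_n,b_n$ be the copies of the original $\Sigma,a,b$ scaled to $Q_n$. By the composition rule,
$$z^*=z\circ\Sigma_1\circ\dots\circ\Sigma_N$$
is a chart with angle $\vartheta^*=\vartheta+\alpha\sum_nT(a_n,b_n)$. It is uniformly bi-Lipschitz, since at most two of the $\Sigma_n$ act nontrivially near any point.

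Put $A_n=(N+1-n)M$ and $B_n=nM$. Choose smooth functions $\hat a,\hat b\ge0$, supported in $(-s_0,s_0)$ and with $C^1$ norms $O(N^2)$, such that
$$\begin{aligned}\hat a&=A_n+a_n\ \text{ on }I_n,&\qquad\hat a&\le A_n\ \text{ to the right of }I_n,\\ \hat b&=B_n+b_n\ \text{ on }J_n,&\qquad\hat b&\le B_n\ \text{ above }J_n.\end{aligned} \tag{6.2}$$
Define $\tilde a=a+\hat a$, $\tilde b=b+\hat b$, and
$$\tilde\vartheta=\vartheta+\delta(\hat a+\hat b)+\alpha'\sum_nT(a_n,b_n).$$
Let $\tilde z$ be obtained from (6.1) with angle $\tilde\vartheta$, using the edge data and the lower left corner value of $z^*$. We claim that
$$\|\tilde z-z^*\|_{C^1}=O(N^{-2}). \tag{6.3}$$

We have $\|\tilde\vartheta-\vartheta^*\|_{C^1}=O(N^{-2})$. So the differences of the coefficients $X,Y$ of the two maps solve (6.1) with angle $\tilde\vartheta$, zero data, and forcing terms $O(N^{-2})$. By Picard iteration, it suffices to find positive, uniformly bounded $\overline X,\overline Y$ with
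$$\overline X_v\ge|\tilde\vartheta_u|\overline Y+1,\qquad\overline Y_u\ge|\tilde\vartheta_v|\overline X+1. \tag{6.4}$$

For some constant $C_1$, we have $|\nabla\tilde\vartheta|\le C_1N$ on the squares $Q_n$ and $|\nabla\tilde\vartheta|\le C_1$ elsewhere. Put
$$p_n=|I_n\cap(-\infty,u]|+|J_n\cap(-\infty,v]|,$$
so that $0\le C_1Np_n\le C_2$ for a constant $C_2$. With $s=u+v-\min(u+v)$ and $C_3=1+C_1e^{C_2}$, take
$$\overline X=\exp\Big(C_3s+C_1N\sum_n\mathbf 1_{I_n}(u)p_n\Big),\qquad\overline Y=\exp\Big(C_3s+C_1N\sum_n\mathbf 1_{J_n}(v)p_n\Big).$$
These functions are at least $1$ and uniformly bounded. They are equal on each $Q_n$, and within a factor $e^{C_2}$ of each other elsewhere. This gives (6.4), and hence (6.3).

For large $N$, it follows that $\tilde z$ is an injective chart. By a degree argument, its image contains $\overline{D(z)}$. Below and to the left of $\Pi$ nothing has changed, so near $[u_1,u_2]\times\{0\}$,
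$$(\tilde z,\tilde\vartheta,\tilde a,\tilde b)=(z,\vartheta,a,b). \tag{6.5}$$

Since $A_n+B_n=(N+1)M$, on $Q_n$ the triple $(\tilde\vartheta,\tilde a,\tilde b)$ is a scaled copy of the original triple $(\vartheta,a,b)$, plus the constants
$$(8\pi,\ M+A_n,\ M+B_n). \tag{6.6}$$
Moreover, $z^*(w_n+\kappa w)=x_n+\kappa e^{i(\vartheta_*-\pi/4)}z^0(w)$. By (6.3), the chart
$$z_n(w)=\frac{\tilde z(w_n+\kappa w)-x_n}\kappa$$
is within $O(1/N)$ of $z^0$ in $C^1$. So **each $z_n$ is again a cell** when $N$ is large. The caps $D_n=x_n+\kappa D(z_n)$ lie in the disjoint sets $\tilde z(Q_n)$, and are contained in $D(z)$.

### Step 4. Iteration

Start with any cell $z$, and define
$$(\theta,\mathbf a,\mathbf b)=(\tilde\vartheta,\tilde a,\tilde b)\circ\tilde z^{-1}\quad\text{on }D(z).$$
In each $D_n$, replace these functions by the scaled ones obtained by modifying the cell $z_n$, adding the constants (6.6). By (6.5), nothing changes near the arch of $D_n$. Repeat this in all later caps.

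The caps of generation $m$ have height $O(\kappa^m)$, so the process is locally finite in $\mathbb H$. We obtain $C^\infty$ functions $\theta,\mathbf a,\mathbf b$ on $D(z)$. The function $\mathbf a$ is constant on the 2-characteristics of $\theta$, and $\mathbf b$ is constant on the 1-characteristics.

On caps of generation $m$ we have $\theta\ge8\pi m$. So, by property 3, $\theta\to+\infty$ at every point of the attractor $F$ of the maps $x\mapsto x_n+\kappa x$. These maps send $[0,s_0]$ to disjoint subintervals of $(0,3s_0/4)$. Hence
$$\dim_HF=\frac{\log N}{\log(N/c_0)}\ge1-\frac C{\log N}. \tag{6.7}$$

### Step 5. The quasi-HP property

We claim that $\theta=\psi(\mathbf b)$ along each 2-characteristic and $\theta=\psi(\mathbf a)$ along each 1-characteristic, where $\psi$ depends on the characteristic and
$$\delta\le\psi'\le C_0. \tag{6.8}$$

Consider first a single modification. A 2-characteristic in $D(z)$ is the image of a vertical segment $u=\text{const}$. Since $T(a,b)=T(\tilde a,\tilde b)$,
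$$\tilde\vartheta=\frac\pi4+\alpha'T(\tilde a,\tilde b)+\delta(\tilde a+\tilde b)+\alpha'\sum_nT(a_n,b_n).$$
If the last sum vanishes on the segment, the claim is immediate. Otherwise $u\in\operatorname{supp}a_n$ for exactly one $n$, and the segment meets $Q_n$. By property 4 for $z_n$, the segment lies above the bottom edge of $Q_n$. Everywhere above that edge, (6.2) gives
$$T(a_n,b_n)=T(a_n,\ \tilde b-M-B_n).$$
So the claim holds in this case too. The argument for 1-characteristics is symmetric.

Note that if the segment meets the interior of $Q_n$, the resulting formula $\tilde\vartheta=\psi(\tilde b)$ is valid for all $v\in J_n$, and
$$\psi'(t)=\delta\quad\text{for }t\ge2M+B_n. \tag{6.9}$$

Now consider the final function $\theta$. A characteristic that crosses none of the arches is governed by a single modification. This includes every 1-characteristic, because the arches are 1-arcs.

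Suppose a 2-characteristic crosses the arch of a cap $D_n$, of any generation. Outside $D_n$ it has $u\in I_n$, so it meets neither the parent arch nor a sibling cap. Inside $D_n$ it has $u\in[u_1,u_2]$ in the coordinates of $z_n$, so it meets no later cap.

On such a coordinate line, modifying $z_n$ only adds $\hat b$ to $\mathbf b$ and $\delta\hat b$ to $\theta$. This $\hat b$ is nonnegative, and is supported where the unmodified $\mathbf b$ equals $2M+B_n$. By (6.9), the identity $\theta=\psi(\mathbf b)$ persists with the same $\psi$. This proves the claim.

In any characteristic quadrilateral, $\Delta\mathbf b$ is the same along both 2-sides, and $\Delta\mathbf a$ is the same along both 1-sides. By (6.8), $\theta$ is $C_0N^4$-quasi-HP.

Finally, restrict $\theta$ to a smooth Jordan subdomain of $D(z)$ whose boundary contains $[0,3s_0/4]$. Given a large $K$, take $N=\lfloor(K/C_0)^{1/4}\rfloor$. Then (6.7) proves Theorem 2. ∎
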